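\documentclass[12pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rme}{\mathrm{e}}
\DeclareMathOperator{\ehk}{e_{HK}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A lower bound on Hilbert--Kunz multiplicities by counting lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffries, Nakajima, Smirnov, Watanabe, and Yoshida proved that $\ehk(I) > (\rme(I)+d)/d!$ for every ideal $I$ primary to the maximal ideal of a formally unmixed local ring of prime characteristic and dimension $d \ge 3$. We give a short proof that uses only the existence of reductions, Lech's limit formula, and the pigeonhole principle. It needs no tight closure, duality, or division into cases, and it shows that the unmixedness hypothesis can be dropped.
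\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $(A,\m)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d$, and let $I$ be an $\m$-primary ideal. The ordinary powers of $I$ define its multiplicity $\rme(I)$, and the Frobenius powers define its Hilbert--Kunz multiplicity $\ehk(I)$. The inclusion $I^{[q]} \subseteq I^q$ gives $\ehk(I) \ge \rme(I)/d!$, and one would like to know how far this is from an equality.

Hanes \cite{Han03} bounded the difference from below using the number of generators of $I$. In dimension two, Watanabe and Yoshida \cite{WY01} found the bound $\ehk(I) \ge (\rme(I)+1)/2$ for Cohen--Macaulay rings. For formally unmixed rings of dimension $d\ge 3$, Jeffries, Nakajima, Smirnov, Watanabe, and Yoshida \cite[Theorem~3.2]{JNSWY} proved that $\ehk(I) > (\rme(I)+d)/d!$. This is their main result on Hilbert--Kunz multiplicity, and it is the subject of this note. We do not consider their results on F-signature.

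The proof in \cite{JNSWY} works with the tight closure $J^*$ of a minimal reduction $J$ of $I$. Colon-capturing bounds the number of generators of $I/J^*$, and a theorem of Goto and Nakamura \cite{GN01} is used to decide when that bound is attained. The exceptional case is then treated by duality for the canonical module. The general case follows from the volume estimate of Aberbach and Enescu \cite[Theorem~3.2]{AE13}, which refines one in \cite{WY05} and relies on the comparison of tight closure with Hilbert--Kunz multiplicity in \cite[Theorem~8.17]{HH90}.

\subsection{Structure of the paper and main results}
Section~\ref{sec_prelim} fixes notation and states the textbook facts that we use. Section~\ref{sec_lower} proves the following theorem from these facts alone.

\begin{thm}[see Theorem~\ref{Main}]
Let $(A,\m)$ be any Noetherian local ring of characteristic $p>0$ and dimension $d \ge 3$. Every $\m$-primary ideal $I$ satisfies
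\[
\ehk(I) > \frac{\rme(I)+d}{d!}.
\]
\end{thm}

The same estimate gives the two-dimensional bound above and the three-dimensional bound of \cite[Theorem~3.7]{JNSWY}, again with no assumption of unmixedness (Corollary~\ref{LowDim}).

Two observations make the proof short. First, $J^*$ can be replaced by any ideal $L \supseteq J$ with $\ell(A/L) \le \rme(J) = \ehk(L)$, and the pigeonhole principle provides such an ideal (Lemma~\ref{Key}). Second, a crude count of lengths then suffices for all rings at once, so no exceptional case arises.

Several ingredients come from earlier work. The monomial filtration in Lemma~\ref{Key} is the one commonly used to bound the colength of the limit closure of a parameter ideal; see the proof of \cite[Theorem~9]{MQS}. What we add is to take Frobenius powers of that filtration, which determines the Hilbert--Kunz multiplicity of every factor. The comparison of $I^{[q]}$ with $I^{q+n}$ is due to Hanes \cite{Han03}; see also the end of the survey \cite{Hun13}. Counting generators modulo a larger ideal with the same Hilbert--Kunz multiplicity as $J$ is the strategy of \cite{WY05, AE13}, and the choice $t=1/\rme(I)$ below is taken from \cite{JNSWY}.

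\section{Preliminaries}\label{sec_prelim}

Throughout, $(A,\m)$ is a Noetherian local ring of characteristic $p>0$ and dimension $d \ge 1$. The letters $q$ and $Q$ stand for powers of $p$, and $\ell$ denotes length over $A$. A \emph{parameter ideal} is an ideal generated by a full system of parameters.

\begin{defn}
For an $\m$-primary ideal $I$, put $I^{[q]}=(a^q \mid a \in I)$ and
\[
\rme(I)=\lim_{n\to\infty} \frac{d!\,\ell(A/I^n)}{n^d},
\qquad
\ehk(I)=\lim_{q\to\infty} \frac{\ell(A/I^{[q]})}{q^d}.
\]
The first limit is a positive integer, and the second exists by \cite{Mon83}. We also apply the second formula to the unit ideal, where it gives $0$.
\end{defn}

\begin{prop}[{\cite[Theorems~14.12--14.14]{Mat86}}]\label{Basic}
\leavevmode
\begin{enumerate}
\item If $A/\m$ is infinite, then every $\m$-primary ideal $I$ contains a parameter ideal $J$ with $\rme(J)=\rme(I)$, namely a minimal reduction of $I$.
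\item \emph{(Lech's formula)} If $J=(x_1,\ldots,x_d)$ is a parameter ideal, then
\[
\lim_{n\to\infty} \frac{\ell(A/(x_1^n,\ldots,x_d^n))}{n^d}=\rme(J).
\]
In particular, $\ehk(J)=\rme(J)$.
\end{enumerate}
\end{prop}

The flat extension $A \to A[X]_{\m A[X]}$ preserves the dimension and the colengths of $\m$-primary ideals, and hence both multiplicities. Its target has an infinite residue field. So in comparing $\rme(I)$ with $\ehk(I)$ we may assume that $A/\m$ is infinite.

\section{Lower bound on Hilbert--Kunz multiplicities}\label{sec_lower}

\begin{thm}\label{Main}
Let $I$ be an $\m$-primary ideal of $A$, and put $\rme=\rme(I)$. For every real number $t>0$,
\begin{equation}\label{eq_main}
d!\,\ehk(I) \ge \rme\cdot\left((1+t)^d-(\rme+d-1)\,t^d\right).
\end{equation}
If $d \ge 3$, then $\ehk(I) > (\rme+d)/d!$.
\end{thm}

A parameter ideal of a Cohen--Macaulay ring has colength equal to its multiplicity. The following lemma is a substitute for this fact in an arbitrary ring.

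\begin{lemma}\label{Key}
Let $J=(x_1,\ldots,x_d)$ be a parameter ideal, and put $\rme=\rme(J)$. There is an ideal $L$ with $J \subseteq L \subseteq \m$ such that $\ehk(L)=\rme$ and $\ell(A/L) \le \rme$.
\end{lemma}

\begin{proof}
Since $\ehk(J)=\rme$, we can fix $Q$ with $\ell(A/J^{[Q]})<(\rme+1)Q^d$. List the $N=Q^d$ monomials $x_1^{a_1}\cdots x_d^{a_d}$ with $0 \le a_j<Q$ as $y_1,\ldots,y_N$, in order of nonincreasing degree, and set
\[
\fa_i=J^{[Q]}+(y_1,\ldots,y_i), \qquad L_i=\fa_{i-1}:y_i.
\]
Each product $x_jy_i$ either lies in $J^{[Q]}$ or precedes $y_i$ in the list, so $J \subseteq L_i$.

The chain $J^{[Q]}=\fa_0 \subseteq \cdots \subseteq \fa_N=A$ has factors $A/L_i$. In the chain of Frobenius powers, the factor $\fa_i^{[q]}/\fa_{i-1}^{[q]}$ is generated by $y_i^q$ and killed by $L_i^{[q]}$. Therefore
\[
\sum_{i=1}^N \ell(A/L_i)=\ell(A/J^{[Q]})<N(\rme+1)
\qquad\text{and}\qquad
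\sum_{i=1}^N \ell(A/L_i^{[q]}) \ge \ell(A/J^{[Qq]}).
\]
Dividing the second relation by $q^d$ and letting $q\to\infty$ gives $\sum_i \ehk(L_i) \ge N\rme$. But $\ehk(L_i) \le \ehk(J)=\rme$ for each $i$. Hence every $L_i$ has Hilbert--Kunz multiplicity $\rme$, and in particular is a proper ideal. By the first relation, some $L_i$ has colength at most $\rme$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
We may assume that $A/\m$ is infinite. Choose a parameter ideal $J \subseteq I$ with $\rme(J)=\rme$, and let $L$ be as in Lemma~\ref{Key}. The module $(I+L)/L \subseteq \m/L$ has length at most $\rme-1$, so it is generated by the images of at most $\rme-1$ elements of $I$. Adjoining them to $J$, we obtain an ideal $K$ with at most $\rme+d-1$ generators such that
\[
J \subseteq K \subseteq I \subseteq K+L.
\]
For every $q$ and every $n \ge 1$,
\begin{align*}
\ell(A/I^{[q]})
&\ge \ell\bigl(A/(I^{q+n}+K^{[q]}+L^{[q]})\bigr)\\
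&\ge \ell(A/I^{q+n})-(\rme+d-1)\,\ell(A/I^n)-\ell(L^{[q]}/J^{[q]}).
\end{align*}
Indeed, $(I^{q+n}+K^{[q]})/I^{q+n}$ has at most $\rme+d-1$ generators, and it is killed by $I^n$ because $K^{[q]} \subseteq I^q$. Adding $L^{[q]}$ then contributes a quotient of $L^{[q]}/J^{[q]}$, because $J \subseteq K$.

Since $\ehk(L)=\ehk(J)$, we have $\ell(L^{[q]}/J^{[q]})=o(q^d)$. Taking $n=\lceil tq \rceil$, dividing by $q^d$, and letting $q \to \infty$ proves \eqref{eq_main}.

Now let $d \ge 3$ and $t=1/\rme$. From $\rme+d-1 \le d\rme$ we get $(\rme+d-1)t^d \le dt^{d-1}$. As $1$, $dt$, $dt^{d-1}$, and $t^d$ are four different terms of the binomial expansion of $(1+t)^d$, we conclude that
\[
d!\,\ehk(I) \ge \rme\cdot\left((1+t)^d-dt^{d-1}\right) > \rme\cdot(1+dt)=\rme+d. \qedhere
\]
\end{proof}

The bounds in dimensions two and three follow from \eqref{eq_main} by substitution.

\begin{cor}[{cf.\ \cite{WY01}, \cite[Theorem~3.7]{JNSWY}}]\label{LowDim}
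Let $I$ be an $\m$-primary ideal of $A$, and put $\rme=\rme(I)$.
\begin{enumerate}
\item If $d=2$, then $\ehk(I) \ge (\rme+1)/2$.
\item If $d=3$, then
\[
\ehk(I) \ge \frac{\rme}{6}+1+\frac{2(\rme-2)}{3\rme^2}.
\]
Thus $\ehk(I) \ge \rme/6+1$ when $\rme \ge 2$, and the inequality is strict when $\rme \ge 3$.
\end{enumerate}
\end{cor}

\begin{proof}
For $d=2$ and $t=1/\rme$, the right side of \eqref{eq_main} is $\rme+1$. For $d=3$ and $t=2/\rme$, it is $\rme+6+4(\rme-2)/\rme^2$.
\end{proof}

\begin{remark}
For a formally unmixed ring of dimension three, \cite[Theorem~3.7]{JNSWY} also describes when $\ehk(\m)=\rme(\m)/6+1$. Corollary~\ref{LowDim} shows that this forces $\rme(\m)=2$ and $\ehk(\m)=4/3$. The description of the rings with this value is due to Watanabe and Yoshida \cite{WY05}, and we do not reprove it.
\end{remark}

\end{document}
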